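# Apex Representatives by Excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Hou, and Morozov showed that one ordinary persistence computation yields compatible cycle representatives for all bars of a zigzag filtration, stored compactly as apex representatives in the Mayer–Vietoris pyramid. We give a shorter proof. By excision, each complex in the zigzag has the homology of a block of consecutive cells in the ordinary filtration. It follows that zigzag representatives are boundaries of truncated matrix columns, and that these boundaries assemble into an apex representative. One formula covers all four types of bars, any field, and any reduction. With $m$ simplices, a $p$-dimensional apex representative takes $O(p\cdot m)$ time to compute. Once stored in an interval tree, it returns a zigzag representative of size $C$ in $O(\log m+C)$ time.

## 1 Introduction

A barcode says when the features of a filtration exist, and cycle representatives say where they are. In ordinary persistence, one cycle serves for a whole bar. In a zigzag, the simplices of that cycle may be deleted while the feature lives on. The cycle then has to change, and it must do so in a way that keeps the homology bases compatible.

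Dey, Hou, and Morozov [1] gave a cubic-time algorithm for this problem. In [2], they showed that the answer can be extracted from a decomposition $R=DV$ of an ordinary filtration, the cone filtration of Dey and Hou [3]. Their main theorem states that a $p$-dimensional *apex representative* of a bar, of size $O(p\cdot m)$, can be computed in $O(p\cdot m\log m)$ time. From it, the bar's cycle at any index can be retrieved in $O(\log m+C)$ time. The proof lifts chains to a prism, develops a test for apex representatives, and verifies the test separately for four types of bars. The zigzag representatives then come from the decomposition of the Mayer–Vietoris pyramid [4, 5]. Their later work on updates [6] builds on this theorem, restated there as Theorem 1, and we know of no other proof.

We proceed in the opposite order and find the zigzag representatives first. Each bar has a chain $c$, read from $R$ or $V$, and its representative at time $t$ is

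$$z(t)=\partial(c_{>t}),$$

where $c_{>t}$ is $c$ with the simplices born by time $t$ erased. One excision shows that these cycles give compatible bases. This step needs neither the pyramid nor the barcode correspondence of [3], which it reproves. A telescoping sum turns the cycles into an apex representative, and one linear functional certifies it. The four types of bars are handled together, and no property of a particular reduction algorithm is used. The result is Theorem 7, which also removes the logarithm from the lifting time. For completeness, Proposition 6 reproves the test of [2], although our argument does not need it.

The cone comes from extended persistence [7, 3]. The prism, the interval tree, and the lift itself, up to signs and the choice of times, come from [2]. Representatives appear as partial sums of cycles already in [1]. The basis in Section 3 is Barannikov's normal form [8], which de Silva et al. [9] use to read relative homology from $R=DV$. The relation between levelsets and the extended filtration underlies the pyramid [4, 5], and Usher [10] develops it through decompositions of chain complexes. Our contribution is the direct argument that connects these ingredients.

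## 2 Background

Coefficients lie in an arbitrary field $\mathbb F$, whose operations take unit time. We write $\mathsf H$ for homology summed over all degrees. The coefficient of a cell $\sigma$ in a chain $c$ is $\langle\sigma,c\rangle$, and $c$ *contains* $\sigma$ if it is non-zero. We write $c\subseteq L$ if all cells of $c$ lie in $L$.

**Persistence.** Let $D$ be the boundary matrix of a filtration. A *reduction* is a decomposition $R=DV$ in which $V$ is invertible, upper-triangular, and degree-preserving, and the non-zero columns of $R$ have distinct last cells, called *pivots*. Each non-zero column forms a *pair* with its pivot. The pairs are disjoint [11] and their number is the rank of $D$. So in an acyclic complex every cell is in exactly one pair. A reduction can be computed in matrix multiplication time [12].

**Zigzag persistence.** The input is a sequence of inclusions of simplicial complexes,

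$$\emptyset=K_0\leftrightarrow K_1\leftrightarrow\dots\leftrightarrow K_n=\emptyset,$$

each adding or removing at most one simplex. As in [2, 3], a simplex that returns after deletion counts as a new one. The union $K$ is then a $\Delta$-complex with $m$ simplices. Each simplex $\sigma$ is present during one interval $T(\sigma)=[\min\sigma,\max\sigma]$, and for every proper face $\sigma$ of $\tau$,

$$\min\sigma<\min\tau\le\max\tau<\max\sigma. \tag{1}$$

Throughout, $i$ is an integer, $s$ is an odd multiple of $\frac12$, and $t$ is either. Let $K_t=\{\sigma\mid t\in T(\sigma)\}$. Since $K_{i+1/2}$ equals the smaller of $K_i$ and $K_{i+1}$, the new indices only repeat complexes. Every arrow now has the form $K_s\to K_i$ with $s=i\pm\frac12$.

Suppose we have a family of intervals $B$, called *bars*, and a cycle $z_B(t)\subseteq K_t$ for every $t\in B$. These cycles are *zigzag representatives* if:

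- for each $t$, the classes $[z_B(t)]$ with $t\in B$ form a basis of $\mathsf H(K_t)$;
- each arrow sends $[z_B(s)]$ to $[z_B(i)]$ if $i\in B$, and to zero otherwise.

**Real-valued function.** Let $f:\mathbb X\to\mathbb R$ be piecewise linear on a finite complex, with integer critical values. Put $\mathbb X^d=f^{-1}(-\infty,d]$ and $\mathbb X_b=f^{-1}[b,\infty)$. An interval $I$ with integer endpoints determines a pair $\mathbb XI$:

$$
\begin{aligned}
\mathbb X[b,d]&=(\mathbb X_b\cap\mathbb X^d,\emptyset), &\qquad \mathbb X(b,d]&=(\mathbb X^d,\mathbb X^b),\\
\mathbb X[b,d)&=(\mathbb X_b,\mathbb X_d), & \mathbb X(b,d)&=(\mathbb X,\mathbb X^b\cup\mathbb X_d).
\end{aligned}
$$

The *neighbor* of $I$ at an endpoint is obtained by moving that endpoint by one: inward if it is closed, outward if it is open. The pair of each neighbor includes into $\mathbb XI$. An *apex class* is a class in $\mathsf H(\mathbb XI)$ outside the sum of the images of the two neighbors. A relative cycle in such a class is an *apex representative*. The criterion in [2] asks only that the class avoid each image separately, so ours implies it.

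**Remark 1.** This definition agrees with the description by diamonds in [2]. The groups $\mathsf H_p(\mathbb XI)$ form a commutative diagram on a strip that vanishes along its border [4]. The diagram is a direct sum of *diamonds*, one for each bar of the levelset zigzag ([5]; see [13, Theorem B.5] for the whole strip). A diamond is one-dimensional, with identity maps, on a maximal rectangle, whose initial corner is its apex.

The sum of the two images in $\mathsf H(\mathbb XI)$ is the contribution of the diamonds whose apex is not $I$. So an apex class has a non-zero component in a diamond with apex $I$. It vanishes outside that diamond's rectangle, because the maps from $I$ to those positions factor through the border. It can therefore replace the diamond's generator, leaving the other summands unchanged. By successive replacements, apex classes at distinct apexes become generators in a single decomposition. No proof below uses this remark.

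## 3 Setup

**Prism.** The prism $\overline K$ of [2] has the cells $\sigma\times i$ with $i\in T(\sigma)$ and the cells $\sigma\times[i,i+1]$ with $[i,i+1]\subseteq T(\sigma)$. Its function is the projection to the second coordinate.

We describe a chain $u$ in the prism by its *slices* $u(t)\subseteq K_t$. The slice $u(i)$ collects the coefficients of the cells $\sigma\times i$, and $u(i+\frac12)$ collects those of the cells $\sigma\times[i,i+1]$. We orient the cells so that

$$(\partial u)(s)=-\partial(u(s)),\qquad (\partial u)(i)=\partial(u(i))+u(i+\tfrac12)-u(i-\tfrac12). \tag{2}$$

The relative chain complex of $\overline KI$ retains exactly the slices at $t\in I$.

**Cone.** The cone $\hat K$ has a *base cell* $\sigma$ and a *cone cell* $\hat\sigma$ for each $\sigma\in K$, with

$$\partial\hat\sigma=\sigma-\widehat{\partial\sigma}.$$

We work relative to the cone vertex. If that vertex is listed first in the filtration, as in [3], we delete its row and column from all matrices. The cone over any subcomplex of $K$ is acyclic, since $\sigma\mapsto\hat\sigma\mapsto0$ is a chain contraction.

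The *time* of $\sigma$ is $\min\sigma$, and the time of $\hat\sigma$ is $\max\sigma$. The *cone filtration* lists the base cells by increasing time, and then the cone cells by decreasing time. Fix any reduction $R=DV$ of this filtration. As in [2], we assume that the two cells of a pair have different times. Repeating complexes in the zigzag ensures this without changing $D$.

**Basis.** Take a pair with pivot $\rho$ and column $\rho'$. Let $e_{\rho'}$ be the column $V[\rho']$ with all cells up to and including $\rho$ erased, and let $e_\rho=\partial e_{\rho'}$. The boundary of the erased part lies strictly before $\rho$. Hence $e_\rho$, like $R[\rho']$, has last cell $\rho$.

Thus every cell $\kappa$ is the last cell of $e_\kappa$. For any prefix of the filtration, the chains $e_\kappa$ with $\kappa$ in the prefix form a basis of its chain group. In this basis, the boundary operator is $e_{\rho'}\mapsto e_\rho\mapsto0$.

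## 4 Windows

Consider the subcomplexes

$$P_t=\{\sigma\mid\min\sigma\le t\},\qquad N_t=\{\sigma,\hat\sigma\mid\max\sigma\ge t\},\qquad Q_t=P_t\cup N_t .$$

Then $P_t\cap N_t=K_t$. A simplex that has not been born has not been deleted either, so $Q_t=K\cup\{\hat\sigma\mid\max\sigma\ge t\}$. Both $P_t$ and $Q_t$ are therefore prefixes of the cone filtration. We call the block of consecutive cells between them the *window*,

$$W_t=Q_t-P_t=N_t-K_t .$$

For a chain $c$ in $\hat K$, let $c_{\le t}$ be its restriction to $P_t$, and let $c_{>t}=c-c_{\le t}$. Note that $c_{>t}$ keeps all the cone cells of $c$.

**Lemma 2 (Excision).** *If $c$ is a relative cycle of $(Q_t,P_t)$, then $\partial(c_{>t})\subseteq K_t$. The map $[c]\mapsto[\partial(c_{>t})]$ is an isomorphism $\mathsf H_p(Q_t,P_t)\to\mathsf H_{p-1}(K_t)$. These isomorphisms commute with the maps induced by inclusion from $s=i\pm\frac12$ to $i$.*

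*Proof.* The pairs $(Q_t,P_t)$ and $(N_t,K_t)$ have the same relative chain complex, with basis $W_t$. Under this identification, $c$ is represented by $c_{>t}\subseteq N_t$. So its boundary lies in $K_t$, and the stated map is the connecting homomorphism of $(N_t,K_t)$. This is an isomorphism because $N_t$ is a cone. Since all times are integers, $P_s\subseteq P_i$ and $N_s\subseteq N_i$, and the last assertion is naturality. ∎

A base cell lies in $W_t$ iff its time is greater than $t$. A cone cell lies in $W_t$ iff its time is at least $t$. Given a pair, name its cells $\beta$ and $\delta$ so that their times satisfy $b<d$. Define

$$B=\{t\mid \delta\in W_t,\ \beta\notin W_t\},\qquad c=e_\delta .$$

Whenever $\beta$ is in the window, so is $\delta$. Hence $B$ is the set of indices at which the window contains exactly one cell of the pair. It is an interval from $b$ to $d$. It contains $b$ iff $\beta$ is a base cell, and it contains $d$ iff $\delta$ is a cone cell.

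**Lemma 3 (Representatives).** *The intervals $B$, one for each pair, are the bars of the zigzag. The cycles $z_B(t)=\partial(c_{>t})$, for $t\in B$, are zigzag representatives.*

*Proof.* Since $P_t$ and $Q_t$ are prefixes, the chain complex of $(Q_t,P_t)$ has the basis $\{e_\kappa\mid\kappa\in W_t\}$. It splits into one summand for each pair. A summand is acyclic if the window contains both cells of its pair or neither. Otherwise $t\in B$, and the summand has the single generator $e_\delta=c$.

The inclusion from $s$ to $i$ sends each $e_\kappa$ to itself, or to zero if $\kappa\in P_i$. It therefore preserves the summands. For $s\in B$, it sends $[c]$ to $[c]$ if $i\in B$, and to zero otherwise. Lemma 2 carries these bases and maps to $\mathsf H(K_t)$. ∎

## 5 Lifting

Fix a pair, with $\beta,\delta,b,d,B,c$ as above, and let $p=\dim c$. The *apex interval* $I$ has the same endpoints as $B$, but contains an endpoint iff $B$ does not.

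By the order of the filtration, $\beta$ precedes $\delta$ iff $\beta$ is a base cell. In that case $c$ is the erased column of $V$, and otherwise it is the boundary of that column. Table 1 lists the resulting cases for comparison with [2].

| Type | $\beta$ | $\delta$ | Bar $B$ | Apex $I$ | $c$ comes from |
|---|---|---|---|---|---|
| Ordinary | base | base | $[b,d)$ | $(b,d]$ | $V[\delta]$ |
| Relative | cone | cone | $(b,d]$ | $[b,d)$ | $R[\beta]$ |
| Extended | cone | base | $(b,d)$ | $[b,d]$ | $R[\beta]$ |
| Extended | base | cone | $[b,d]$ | $(b,d)$ | $V[\delta]$ |

*Table 1. The four types of pairs.*

The *lift* $\overline z$ has the following slices, and all others are zero:

$$
\overline z(b)=c_{\le b},\qquad
\overline z(i)=c_{\le i}-c_{\le i-1}\ \ (b<i\le d),\qquad
\overline z(s)=\partial(c_{>s})\ \ (b<s<d). \tag{3}
$$

**Correctness.** We check that (3) lies in the prism and has no boundary over $I$.

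**Claim 4.** *The lift $\overline z$ is a relative $p$-cycle of $\overline KI$.*

*Proof.* We have $\overline z(s)\subseteq K_s$ by Lemma 3. For $i>b$, the slice $\overline z(i)$ contains at most the simplex born at $i$, so it lies in $K_i$.

It remains to check the slice at $b$. If $\beta$ is a base cell, then it is the last cell of $P_b$, and the erasing in Section 3 gives $c_{\le b}=0$. Otherwise $c=\partial e_\beta$, and all cells of $e_\beta$ lie between $\delta$ and $\beta$. Both of these belong to $W_b$, so $e_\beta\subseteq W_b\subseteq N_b$. Then $c\subseteq N_b$, and $c_{\le b}\subseteq N_b\cap P_b=K_b$.

Now apply (2), using $c_{>i+1/2}=c_{>i}$. The slices $(\partial\overline z)(s)$ vanish because $\partial^2=0$. For $b<i<d$,

$$(\partial\overline z)(i)=\partial\big(c_{\le i}-c_{\le i-1}+c_{>i}-c_{>i-1}\big)=\partial(c-c)=0 .$$

The same computation at the endpoints leaves

$$\partial\overline z=\partial c\times b-\partial(c_{>d})\times d .$$

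If $b\in I$, then $c=\partial e_\beta$, so the first term is zero. If $d\in I$, then $\delta$ is a base cell, so $c\subseteq P_d$ and the second term is zero. ∎

**Running time.** As in [2], we store a run of cells $\sigma\times[i,j]$ with a common coefficient as one term. Algorithm 1 evaluates (3) in this form, omitting terms with zero coefficient or zero length.

> **Algorithm 1.** Lift$(c,b,d)$
>
> 1. Output $c_{\le b}\times b$. Set $w\gets\partial(c_{>b})$, and $\ell_\sigma\gets b$ for all $\sigma\in K$.
> 2. For each base cell $\tau$ of $c$ with time $i\in(b,d]$, in filtration order:
>    - output $\langle\tau,c\rangle\cdot\tau\times i$;
>    - for each $\sigma$ in $\partial\tau$, output $\langle\sigma,w\rangle\cdot\sigma\times[\ell_\sigma,i]$ and set $\ell_\sigma\gets i$;
>    - set $w\gets w-\langle\tau,c\rangle\cdot\partial\tau$.
> 3. For each $\sigma$ in $w$, output $\langle\sigma,w\rangle\cdot\sigma\times[\ell_\sigma,d]$.

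After time $i$ is processed, $w=\partial(c_{>i})$, and the coefficient of $\sigma$ in $w$ has not changed since time $\ell_\sigma$. The output is therefore (3), and the runs of any one simplex have disjoint interiors.

We keep the chains in arrays indexed by the $2m$ cells of the filtration. A cell of dimension $p$ or $p+1$ has $O(p)$ boundary terms. So computing $c$ from its column of $V$ and running the algorithm take $O(p\cdot m)$ time, and the output has $O(p\cdot m)$ terms.

## 6 Apex Representatives

The coordinate of the bar in the bases of Lemma 3 separates the lift from both neighbors at once.

**Lemma 5 (Apex).** *The lift $\overline z$ is an apex representative in $\mathsf H_p(\overline KI)$.*

*Proof.* Let $\lambda_t:\mathsf H(K_t)\to\mathbb F$ be the coefficient of $[z_B(t)]$ in the basis of Lemma 3, with $\lambda_t=0$ for $t\notin B$. By that lemma, if $i\in B$ and $s=i\pm\frac12$, then $\lambda_s$ is the composite of $\mathsf H(K_s)\to\mathsf H(K_i)$ with $\lambda_i$.

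Let $u$ be a relative cycle of $\overline KJ$, for any interval $J$. By (2), each slice $u(s)$ with $s\in J$ is a cycle, and it is a boundary if $[u]=0$. Also by (2), the slices $u(i\pm\frac12)$ are homologous in $K_i$ whenever $i\in J$. Hence

$$\lambda_{i-1/2}\big[u(i-\tfrac12)\big]=\lambda_{i+1/2}\big[u(i+\tfrac12)\big]\qquad\text{for } i\in B\cap J. \tag{4}$$

Taking $J=I$, we see that $\lambda[u]=\lambda_s[u(s)]$ is independent of the choice of $s\in(b,d)$. It defines a linear functional on $\mathsf H(\overline KI)$, and $\lambda[\overline z]=1$ by (3).

Now let $u$ be a relative cycle of $\overline KJ$, where $J$ is the neighbor of $I$ at $b$.

- If $b\in I$, then $J$ starts at $b+1$, so $u(b+\frac12)=0$.
- If $b\notin I$, then $b\in B\cap J$, so (4) gives $\lambda[u]=\lambda_{b-1/2}[u(b-\frac12)]$. This is zero because $b-\frac12\notin B$.

In both cases $\lambda[u]=0$. The argument at $d$ is the mirror image. Thus $\lambda$ vanishes on the sum of the two images, but not on $[\overline z]$. ∎

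**Endpoint test.** The theorem in [2, Section 5] recognizes apex representatives by their cells at the endpoints, with the two images tested separately. It is the first assertion of the next proposition.

**Proposition 6.** *Let $I$ have endpoints $b<d$, and let $u$ be a relative cycle of $\overline KI$. Suppose that:*

- *if $b\in I$, then $u$ contains some $\sigma\times b$ with $\max\sigma=b$; otherwise, $\partial u$ contains some $\sigma\times b$ with $\min\sigma=b$;*
- *if $d\in I$, then $u$ contains some $\tau\times d$ with $\min\tau=d$; otherwise, $\partial u$ contains some $\tau\times d$ with $\max\tau=d$.*

*Then $[u]$ lies in the image of neither neighbor. If $I$ is the apex interval of a bar, then $[u]$ also lies outside their sum.*

*Proof.* By symmetry, we consider only $b$. By (1), no proper coface of $\sigma$ is present at time $b$ or $b\pm\frac12$.

If $b\in I$, put $\kappa=\sigma\times b$. It has no coface over $I$, and no chain of the neighbor contains it. If $b\notin I$, put $\kappa=\sigma\times[b,b+1]$. It has no cofaces, and it is the only coface of $\sigma\times b$. So $u$ contains it, and no relative cycle of the neighbor does. In both cases, the coefficient of $\kappa$ is a functional on $\mathsf H(\overline KI)$ that vanishes on the image but not on $[u]$.

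For the second assertion, the neighbor differs from $I$ by $U=[b,b+1)$ or $U=(b-1,b]$. By the long exact sequence, the cokernel of the map from the neighbor embeds in $\mathsf H(\overline KU)$. By (2), this group is $\mathsf H(K_b,K_{b\pm1/2})$, which has dimension at most one. So each image has codimension at most one. Both lie in the hyperplane $\ker\lambda$ from Lemma 5, so both equal it, and so does their sum. ∎

The hypothesis of the second assertion cannot be dropped. Let $K$ consist of two vertices with $T(x)=[1,3]$ and $T(y)=[5,7]$. The cycle $x\times3+y\times5$ passes the test for $I=[3,5]$, yet its class is a sum of classes from the two neighbors. This does not affect the algorithm of [2], which applies the test only at the apex of a bar.

## 7 Zigzag Representatives

An interval tree on $N$ intervals can be built in $O(N\log N)$ time, and it reports the $C$ intervals containing a query point in $O(\log N+C)$ time [14, 15]. We store the $O(p\cdot m)$ runs of $\overline z$ in such a tree. Since $p\le m$, we have $\log N=O(\log m)$.

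To find the representative at an index $i\in B$, choose $s=i\pm\frac12$ inside $(b,d)$ and query the tree at $s$. It returns exactly one run for each simplex of $\overline z(s)=z_B(s)$. This cycle lies in $K_s\subseteq K_i$, and by Lemma 3 it represents $[z_B(i)]$ there. Together with Lemmas 3 and 5, Claim 4, and the running time of Algorithm 1, this proves the main theorem.

**Theorem 7.** *Let $R=DV$ be any reduction, over any field, of the cone filtration of a zigzag with $m$ simplices. Its pairs are in bijection with the bars of the zigzag. For each bar, of dimension $p-1$:*

1. *A $p$-dimensional apex representative with $O(p\cdot m)$ terms can be computed from one column of $V$ in $O(p\cdot m)$ time.*
2. *After $O(p\cdot m\log m)$ preprocessing of this representative, a cycle for the bar at any of its indices can be retrieved in $O(\log m+C)$ time, where $C$ is the size of the cycle.*

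*The retrieved cycles, over all bars and indices, are zigzag representatives: their classes form bases that diagonalize all maps in the zigzag.*

Distinct pairs have distinct apex intervals, since $I$ determines $\beta$. By Remark 1, the lifts therefore generate the diamonds in one decomposition of the whole Mayer–Vietoris strip.
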